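# A short proof of the resistance-diameter formula for the spectral gap of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenz, Schmidt and Stollmann proved that on any connected weighted graph the infimum of the Neumann spectral gap over all fully supported probability measures is $4/R$, where $R$ is the resistance diameter. They also proved that $R<\infty$ if and only if every function of finite energy is bounded, and if and only if every such measure has a spectral gap. We give an elementary one-page proof of these results in full generality, including discreteness of the spectrum. It needs no closed graph theorem, quotient spaces, heat semigroup or operator factorisation. The method also gives a sharp bound on higher eigenvalues.

## 1. The theorem

Let $X$ be a nonempty countable set, and let $b:X\times X\to[0,\infty)$ be symmetric with zero diagonal. We assume that the graph whose edges are the pairs with $b(x,y)>0$ is connected. As in [LSS], we assume neither local finiteness nor local summability. For $f:X\to\mathbb R$ put

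$$
\mathcal E(f)=\frac12\sum_{x,y}b(x,y)(f(x)-f(y))^2,\qquad \operatorname{osc}f=\sup f-\inf f,
$$

and let $\mathcal D=\{f:\mathcal E(f)<\infty\}$. The *resistance* $r(x,y)$ and the *Poincaré constant* $c_P$ are the best constants in

$$
(f(x)-f(y))^2\le r(x,y)\,\mathcal E(f),\qquad (\operatorname{osc}f)^2\le c_P\,\mathcal E(f)\qquad(f\in\mathcal D),
$$

with value $\infty$ if no finite constant works. The *resistance diameter* is $R=\sup_{x,y}r(x,y)$.

Let $\mathcal P$ be the set of probability measures $m$ on $X$ with $m(x)>0$ for all $x$. For $m\in\mathcal P$, write $\|\cdot\|_m$ for the norm of $\ell^2(m)$. Convergence in this norm implies pointwise convergence, so by Fatou's lemma $\mathcal E$ is a closed form on $\mathcal D\cap\ell^2(m)$. The *Neumann Laplacian* $H_m$ is the associated self-adjoint operator, acting in the $\ell^2(m)$-closure of this domain. Its spectral gap is

$$
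\lambda_1(m)=\inf\{\mathcal E(f): f\in\mathcal D\cap\ell^2(m),\ f\perp1,\ \|f\|_m=1\}.
$$

We use the conventions $\inf\emptyset=\infty$, $1/0=\infty$ and $1/\infty=0$.

**Theorem 1** (Lenz–Schmidt–Stollmann).

**(a)** *We have $c_P=R$ and*

$$
\inf_{m\in\mathcal P}\lambda_1(m)=\frac4R .
$$

*The values $R=0$ and $R=\infty$ are allowed.*

**(b)** *The following are equivalent:*

- *(i) $R<\infty$, that is, the global Poincaré inequality holds;*
- *(ii) every $f\in\mathcal D$ is bounded;*
- *(iii) $\inf_{m\in\mathcal P}\lambda_1(m)>0$;*
- *(iv) $\lambda_1(m)>0$ for every $m\in\mathcal P$.*

**(c)** *If these conditions hold, then every $H_m$ has compact resolvent, and $\lambda_1(m)$ is its second lowest eigenvalue (read as $\infty$ if there is none).*

Parts (a) and (c) give the main variational formula, [LSS, Theorem 3.6]. The statement also includes the characterisation in Theorem 3.2 and Corollaries 3.3 and 3.8 of that paper. Finite measures of any total mass are covered by the scaling $H_{sm}=s^{-1}H_m$.

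## 2. Previous work and what is new

For a finite unweighted graph with counting measure, the bound $\lambda_1\ge4/(|X|\operatorname{diam}X)$ is due to McKay; see [Mo, Theorem 4.2]. For locally summable $b$, the equivalence of (i) and (ii) is [GHKLW, Theorem 4.3], whose proof uses the closed graph theorem. Discreteness of the spectrum in that setting is also in [GHKLW].

Theorem 1 is from [LSS], which contains the only proof I know in this generality. The survey [LS] restates the formula without a new proof. Naderi and Nicolussi [NN] prove an analogue for compact metric graphs, through a characterisation of the optimal eigenvalue by discrete measures. Nicolussi and Puđa [NP] refine the lower bound for Dirichlet-to-Neumann operators. Their Lemma 3.11, like the argument in [LSS], splits a mean-zero function according to its sign.

**The contribution of this note is a simpler proof.** We write the variance as a minimum over all constants, so test functions need not have mean zero. This gives a two-sided estimate, Lemma 2, valid for every measure and with no assumption on $R$. It yields both the formula and the implication from individual gaps to a uniform gap. In [LSS], that implication rests on the closed graph theorem.

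| Step | Proof in [LSS] | Proof here |
|---|---|---|
| $\lambda_1\ge4/R$ | Split by sign, balance the two parts, apply AM–GM (Prop. 3.5(a)) | Subtract the midpoint of the range |
| Sharpness | Take a near-extremal function and build a fully supported measure giving it mean zero (Prop. 3.5(b), sketched there) | Keep two terms of a sum |
| (ii) ⇒ (i) | Two quotient Banach spaces, a lifting, the closed graph theorem (Thm. 3.2) | One explicit series |
| (iv) ⇒ (i) | Thm. 3.2, a measure with $f\in\ell^1\setminus\ell^2$, a limit of truncations (Cor. 3.8) | The same two-term estimate |
| Discrete spectrum | Factor $e^{-H/2}$ through $\ell^\infty$ and cite a Hilbert–Schmidt factorisation principle (Lemma 1.1) | Dominated convergence |

The individual devices are known. The bound $\operatorname{Var}f\le(\operatorname{osc}f)^2/4$ is Popoviciu's inequality [Po], and its midpoint proof is standard. The idea of concentrating the measure near two points is from [LSS]. The series in Step 2 is the usual device for showing that positive operators on Banach lattices are bounded. Step 3 is a countable version of the Arzelà–Ascoli argument familiar from resistance forms [Ki].

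All these steps are proved below. The only spectral theory used is the following textbook fact [RS, Theorems XIII.64 and XIII.2]:

> If the form-norm unit ball of a closed nonnegative form is relatively compact in the Hilbert space, then the associated operator has compact resolvent, and its eigenvalues are given by the Rayleigh principle.

Section 4, which is not needed for Theorem 1, treats the two Dirichlet formulas of [LSS] and the higher eigenvalues.

## 3. Proof of Theorem 1

Let $B=\{f:\mathcal E(f)\le1\}$. From the formula for $\mathcal E$, the set $B$ is convex and is preserved by composition with $1$-Lipschitz maps $\mathbb R\to\mathbb R$. By Fatou's lemma it is closed under pointwise limits.

Along an edge $\{u,v\}$, a function $f$ changes by at most $(\mathcal E(f)/b(u,v))^{1/2}$. By connectedness, each $r(x,y)$ is therefore finite, and only constants have zero energy. Homogeneity gives

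$$
r(x,y)=\sup_{f\in B}(f(x)-f(y))^2,\qquad c_P=\sup_{f\in B}\,\sup_{x,y}\,(f(x)-f(y))^2=R. \tag{1}
$$

For $f\in\ell^2(m)$ put

$$
\operatorname{Var}_m f=\min_{c\in\mathbb R}\ \sum_{z}(f(z)-c)^2\,m(z).
$$

The minimum is attained at the mean of $f$. Subtracting a constant does not change the energy, so the definition of $\lambda_1$ reads

$$
\frac1{\lambda_1(m)}=\sup\{\operatorname{Var}_mf:\ f\in B\cap\ell^2(m)\}. \tag{2}
$$

**Lemma 2.** *For all $m\in\mathcal P$ and $x,y\in X$,*

$$
\frac12\min\{m(x),m(y)\}\;r(x,y)\ \le\ \frac1{\lambda_1(m)}\ \le\ \frac R4 .
$$

*Proof.* For the upper bound we may assume $R<\infty$. Given $f\in B$, take $c=\frac12(\sup f+\inf f)$. By (1), $(f-c)^2\le R/4$ everywhere, so $\operatorname{Var}_mf\le R/4$. Now apply (2).

For the lower bound we may assume $x\ne y$. Put $t=\min\{m(x),m(y)\}$ and let $f\in B$. Truncating $f$ to the interval between $f(x)$ and $f(y)$ preserves these two values and puts $f$ in $B\cap\ell^2(m)$. For every $c\in\mathbb R$,

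$$
\sum_z(f(z)-c)^2m(z)\ \ge\ t\big[(f(x)-c)^2+(f(y)-c)^2\big]\ \ge\ \frac t2\,(f(x)-f(y))^2 .
$$

Minimise over $c$, take the supremum over $f$, and use (1) and (2). ∎

Fix any $m_0\in\mathcal P$, and let $\delta_x$ denote the unit mass at $x$.

**Step 1: the formula.** For $x,y\in X$ and $0<\varepsilon<1$, the measure

$$
\frac{1-\varepsilon}2(\delta_x+\delta_y)+\varepsilon m_0
$$

belongs to $\mathcal P$. Hence Lemma 2 gives

$$
(1-\varepsilon)\frac{r(x,y)}4\ \le\ \sup_{m\in\mathcal P}\frac1{\lambda_1(m)}\ \le\ \frac R4 .
$$

Let $\varepsilon\to0$ and take the supremum over $x,y$. Together with (1), this proves (a).

**Step 2: the equivalences.** The implication (i) ⇒ (ii) follows from $c_P=R$, and (i) ⇒ (iii) ⇒ (iv) follows from (a). It remains to show that (ii) and (iv) both fail when $R=\infty$.

Fix $o\in X$. By (1), $B$ contains functions of arbitrarily large oscillation. After subtracting constants, we obtain $f_n\in B$ and $x_n\in X$ with

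$$
f_n(o)=0,\qquad |f_n(x_n)|\ge4^n\qquad(n\ge1).
$$

Define

$$
f=\sum_{n\ge1}2^{-n}|f_n|,\qquad m=\frac12m_0+\sum_{n\ge1}2^{-n-1}\delta_{x_n}\in\mathcal P .
$$

The first series converges pointwise because $|f_n(x)|\le r(o,x)^{1/2}$. Its partial sums are convex combinations of $0$ and the $|f_n|$, so they lie in $B$. Hence $f\in B$. Since $f(x_n)\ge2^n$, condition (ii) fails.

Also $r(o,x_n)\ge16^n$, so Lemma 2 gives

$$
\frac1{\lambda_1(m)}\ \ge\ \frac12\min\{m(o),2^{-n-1}\}\,16^n\ \longrightarrow\ \infty .
$$

Thus $\lambda_1(m)=0$, and (iv) fails. This proves (b).

**Step 3: discreteness.** Let $R<\infty$ and $m\in\mathcal P$. Suppose $\mathcal E(f)+\|f\|_m^2\le1$. Then $|f|\le1$ at some point, since $m$ is a probability measure. By (1), $|f|\le1+\sqrt R$ everywhere.

A uniformly bounded sequence of functions on a countable set has a pointwise convergent subsequence. By dominated convergence, that subsequence converges in $\ell^2(m)$. So the form-norm unit ball is relatively compact, and $H_m$ has compact resolvent.

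The kernel of $H_m$ consists of the constants. By the Rayleigh principle, the next eigenvalue is $\lambda_1(m)$. If there is no further eigenvalue, then $\mathcal D$ consists of constants and $\lambda_1(m)=\infty$. This proves (c) and completes the proof of Theorem 1. ∎

**Remark.** Let $d$ be the path pseudometric with edge lengths $1/b(x,y)$. Cauchy–Schwarz along a path without repeated vertices gives $r\le d$. By (a) and scaling, $\lambda_1(m)\ge4/(m(X)\operatorname{diam}_dX)$ for every finite measure of full support. This is [LSS, Corollary 3.7].

## 4. Two supplements

### The Dirichlet formulas

Let $\emptyset\ne\Omega\subseteq X$, and let $V\subseteq\mathcal D$ be a linear space of functions vanishing outside $\Omega$. Suppose the best constant $c_V$ in

$$
\|f\|_\infty^2\le c_V\,\mathcal E(f)\qquad(f\in V) \tag{3}
$$

is finite. Let $m$ be a probability measure of full support on $\Omega$. By Fatou's lemma, $\mathcal E$ is closed on the finite-energy functions in $\ell^2(\Omega,m)$, extended by zero. Hence its restriction to $V$ is closable. Let $H^V_m$ be the operator of the closure, and let $\lambda^V_0(m)$ be the infimum of its spectrum.

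**Proposition 3.** *Each $H_m^V$ has compact resolvent, and $\inf_m\lambda_0^V(m)=1/c_V$.*

*Proof.* Convergence in form norm implies pointwise convergence, so (3) extends to the closure of $V$. The form-norm unit ball is thus uniformly bounded, and is relatively compact as in Step 3.

For $f\in V$ we have $\sup_m\|f\|_m^2=\|f\|_\infty^2$. Here "$\le$" is clear, and "$\ge$" follows by putting mass at least $1-\varepsilon$ on any one point of $\Omega$. Since $V$ is a form core,

$$
\sup_m\frac1{\lambda_0^V(m)}=\sup_m\,\sup_{f\in V\cap B}\|f\|_m^2=\sup_{f\in V\cap B}\|f\|_\infty^2=c_V .\qquad∎
$$

For locally summable $b$, taking $\Omega=X$ and $V$ the finitely supported functions gives [LSS, Theorem 4.5]. Taking $V=\{f\in\mathcal D:f=0\text{ outside }\Omega\}$ gives [LSS, Theorem 5.1].

### Higher eigenvalues

The upper bound in Lemma 2 uses the centre of the smallest interval containing the range of $f$. In higher dimensions we can use Jung's theorem [Ju]:

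> A subset of $\mathbb R^k$ of diameter at most $\Delta$ lies in a closed ball of radius $\Delta\sqrt{k/(2k+2)}$.

The resulting variance bound is known; see Lim and McCann [LM]. I have not seen the following spectral consequence stated elsewhere.

**Proposition 4.** *Let $R<\infty$, $m\in\mathcal P$ and $k\ge1$. Suppose $H_m$ has at least $k+1$ eigenvalues, and let $0=\lambda_0<\lambda_1\le\dots\le\lambda_k$ be the lowest ones, counted with multiplicity. Then*

$$
\sum_{j=1}^k\frac1{\lambda_j}\le\frac{k}{2(k+1)}\,R,\qquad\text{and hence}\qquad\lambda_k\ge\frac{2(k+1)}R .
$$

*For every $k$, both constants are best possible.*

*Proof.* Choose orthogonal eigenfunctions $u_1,\dots,u_k$ for $\lambda_1,\dots,\lambda_k$, normalised by $\mathcal E(u_j)=1$. They have mean zero, so $\operatorname{Var}_mu_j=1/\lambda_j$.

Put $U=(u_1,\dots,u_k):X\to\mathbb R^k$. For every unit vector $a\in\mathbb R^k$ we have $\mathcal E(a\cdot U)=1$, so $|a\cdot(U(x)-U(y))|\le\sqrt R$ for all $x,y$. Thus $U(X)$ has diameter at most $\sqrt R$. If $c\in\mathbb R^k$ is the centre given by Jung's theorem, then

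$$
\sum_{j=1}^k\frac1{\lambda_j}=\sum_{j=1}^k\operatorname{Var}_mu_j\le\sum_x|U(x)-c|^2\,m(x)\le\frac{k}{2(k+1)}\,R .
$$

The left side is at least $k/\lambda_k$, which gives the second inequality.

For sharpness, take the complete graph on $k+1$ vertices with unit weights and uniform $m$. There $\mathcal E(f)=(k+1)^2\operatorname{Var}_mf$, so $\lambda_1=\dots=\lambda_k=(k+1)^2$. The lower bound in Lemma 2 gives $R\le2/(k+1)$. Both inequalities are therefore equalities. ∎

The case $k=1$ is the bound $\lambda_1\ge4/R$. The proposition also gives $\sum_{j\ge1}1/\lambda_j\le R/2$, which for finite graphs follows from the classical eigentime and commute-time identities [AF]. In particular $e^{-tH_m}$ is trace class for every $t>0$, so we also recover the extra conclusion of the factorisation argument in [LSS].
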